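\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\dd{\mathrm{d}}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\def\rhoc{\rho_{\rm c}}

\begin{document}

\title{Growth Laws for Model Spaces of Regularity Structures\\ near Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the number of negative-homogeneous elements of a regularity
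structure grows when the underlying stochastic PDE is at distance $\eps\to0$
from criticality. For the fractional Allen--Cahn equation, Berglund and Kuehn
gave bounds of order $\eps^{3/2}\e^{\beta/\eps}$. We replace them by an
asymptotic formula with an explicit periodic prefactor, and we correct the
value of $\beta$. Our main result covers arbitrary systems, with derivatives,
multiplicative noises and non-polynomial nonlinearities. An exponential rate
always exists, and the correction to it is a power with a dyadic exponent, a
stretched exponential, or an exponential involving an iterated logarithm. All
the exponents in this classification occur for fractional heat equations driven
by space-time white noise. The exponent $3/2$ is extremal, and it is universal
among systems whose critical part is irreducible and nonlinear.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification.}
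60L30, 60H15 (primary), 05A16, 05C05 (secondary).}

\section{Introduction}

This work concerns the size of the regularity structures~\cite{Hairer} attached
to singular stochastic partial differential equations (SPDEs). The guiding
example is the fractional Allen--Cahn equation
\begin{equation}\label{eq:AC}
\partial_t u=\Delta^{\rho/2}u+f(u)+\xi
\end{equation}
on the $d$-dimensional torus, where $f$ is a polynomial of degree $N\ge2$ and
$\xi$ is space-time white noise. Its model space is spanned by trees. The number
$c_F$ of trees of negative homogeneity measures how many stochastic objects have
to be constructed and renormalised.

Berglund and Kuehn~\cite{BK} showed that~\eqref{eq:AC} is locally subcritical
exactly when $\rho>\rhoc=d\frac{N-1}{N+1}$. Their main counting
result~\cite[Theorems~4.18 and~4.20]{BK} states that, as $\rho\searrow\rhoc$,
\begin{equation}\label{eq:BK}
c_F\asymp(\rho-\rhoc)^{3/2}\exp\Bigl\{\frac{\beta_Nd}{\rho-\rhoc}\Bigr\}\;,
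\qquad \beta_N=\frac{2N^2}{(N+1)^2}\log(\alpha_N^{-1})\;,
\end{equation}
where $\alpha_2\approx0.4026975$, $\alpha_3\approx0.3551817,\dots$ are Otter's
constants~\cite{Otter}. Berglund and Bruned~\cite{BB} later analysed the effect
of this growth on the counterterms when $N=2$, and suggested that the phenomenon
should be general. Model spaces for general systems were constructed by Bruned,
Hairer and Zambotti~\cite{BHZ}, who proved that $c_F$ is finite in the
subcritical regime. We know of no result on its growth in that generality. The
argument of~\cite{BK} relies on almost all relevant trees being regular, which
is special to~\eqref{eq:AC}.

We thus consider an arbitrary system whose homogeneities depend affinely on a
parameter $\eps$, such as $\rho-\rhoc$, and which is subcritical for small
$\eps>0$. Let $\D$ be the set of positive dyadic rationals. Call a
\emph{profile} a non-empty finite sum of periodic functions, each bounded above
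and below by positive constants. Three types of behaviour of a function
$\Lambda(x)$, as $x\to\infty$, will appear:
\begin{itemize}
\item[(I)] $\Lambda(x)=(\Psi(x)+o(1))\,x^{-\gamma}$, where $\Psi$ is a profile
and $\gamma\in\{1+2^{-k}:k\in\N\}\cup(1-\D)$;
\item[(II)] $\log\Lambda(x)\sim Cx^{\omega/(1+\omega)}$, where $C>0$ and
$\omega\in\D$;
\item[(III)] $\log\Lambda(x)\sim Cx(\log_jx)^{-1/\omega}$, where $C>0$,
$\omega\in\D$, and $\log_j$ is the $j$-fold iterated logarithm, $j\in\N$.
\end{itemize}
Our results are the following.
\begin{enumerate}
\item For~\eqref{eq:AC} we compute $c_F$ up to a factor $1+\cO(\rho-\rhoc)$. The
prefactor oscillates, and the constant $\beta_N$ in~\eqref{eq:BK} has to be
divided by $N$; see Theorem~\ref{thm:AC}.
\item For general systems we classify the possible growth laws.
\begin{itemize}
\item[(a)] One always has $c_F=\e^{\beta/\eps}\Lambda(1/\eps)$, with $\beta\ge0$
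and $\Lambda$ of type (I), (II) or (III). Polynomial nonlinearities give
type~(I); see Theorem~\ref{thm:main}.
\item[(b)] If the critical part of the system is irreducible and nonlinear, then
$\beta>0$ and $\gamma=3/2$; see Theorem~\ref{thm:32}. For scalar equations the
profile is explicit; see Corollary~\ref{cor:scalar}.
\item[(c)] Every value of $\gamma$, $\omega$ and $j$ listed above occurs; see
Proposition~\ref{prop:sharp}.
\end{itemize}
\end{enumerate}

The general results rest on a reduction to finitely many counting problems that
do not depend on $\eps$. These involve unordered trees, unbounded degrees, real
weights and reducible systems of equations all at once. Each feature has been
studied before, and we borrow from that work. The exponent $3/2$ is due to
P\'olya and Otter~\cite{Polya,Otter}, and was extended
in~\cite{Drmota,Lalley,Woods,BBY}. Banderier and Drmota~\cite{BD} found the
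dyadic exponents for reducible positive systems of power series, and we use their
induction over strongly connected components. Pivoteau and Salvy~\cite{PS}
separate algebraic-logarithmic from faster behaviour for labelled structures.
Bevan and Cond\'e~\cite{BC} treat irrational sizes by Tauberian methods. The
prototypes of (II) and (III) are integer partitions and trees of bounded
height~\cite{PPPS}.

Section~\ref{sec:model} sets up the model spaces and carries out the reduction.
Section~\ref{sec:AC} deals with~\eqref{eq:AC} and can be read independently.
Section~\ref{sec:series} counts weighted trees, and Section~\ref{sec:count}
contains the general theorems and examples.

\medskip\noindent
\textbf{Notations:} $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The fractional
part of $x$ is $\{x\}$, the number of vertices of a tree $\tau$ is $\#\tau$, and
the spectral radius of a matrix $J$ is $r(J)$. The letters $c,C,K$ denote
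constants, positive unless stated otherwise, which may change from line to line.
We write $f\asymp g$ if $cg\le f\le Kg$, and $f\sim g$ if $f/g\to1$.

\section{Model Spaces}\label{sec:model}

\subsection{Rules and Trees}

Let $A$ be a finite set of labels with a distinguished element $o$. Trees are
finite, rooted and taken up to isomorphism, and their vertices carry labels in
$A$. The \emph{offspring} of a vertex is the vector $\nu\in\N_0^A$ counting its
children by label. A \emph{rule} is a family of sets $\cN_a\subset\N_0^A$,
$a\in A$, which admits a \emph{threshold} $M\in\N$, meaning that
\begin{equation}\label{eq:threshold}
\nu\in\cN_a\quad\Longleftrightarrow\quad\nu\wedge M\in\cN_a\;,
\end{equation}
where the minimum is taken coordinatewise. Let $\cF_a$ be the set of trees with
root label $a$ in which, for every $b$, the vertices labelled $b$ have offspring
in $\cN_b$. The model space is spanned by $\cF_o$. We always discard labels that
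occur in no tree of $\cF_o$.

\begin{ex}\label{ex:rules}
For a system of SPDEs, the labels other than $o$ are the noises $\Xi_j$ and the
coordinates $X_i$, which have no children, and the kernels $\partial^k\cI_i$.
The children of a vertex are the factors of a product.

For~\eqref{eq:AC}, the construction of~\cite{Hairer,BK} allows a kernel vertex
to have offspring $\Xi$, $\cI^N$, or $X^k\cI^n$ with $1\le n<N$. At the root,
$X^k$ is allowed as well. Here $M=N+1$ is a threshold.

A normal subcritical rule in the sense of~\cite[Section~5]{BHZ} involves
finitely many edge types. Its strongly conforming trees, with arbitrary
polynomial decorations, are described by sets $\cN_a$ that are stable under
decreasing $\nu$. The complement of such a set has finitely many minimal
elements by Dickson's lemma, so~\eqref{eq:threshold} holds for large $M$. Thus
all the systems of~\cite{BHZ} are covered.
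\end{ex}

A label $b$ is \emph{repeatable} if $\nu_b\ge M$ for some
$\nu\in\bigcup_a\cN_a$. The \emph{graph} of the rule has an arrow $a\to b$ if
$\nu_b\ge1$ for some $\nu\in\cN_a$. A \emph{block} is a strongly connected
component $S$ that contains a cycle, possibly a loop. It is \emph{nonlinear} if
$\sum_{b\in S}\nu_b\ge2$ for some $a\in S$ and $\nu\in\cN_a$, and \emph{linear}
otherwise.

A \emph{context} is a tree in which one subtree has been replaced by a hole,
which remembers the root label $b$ of that subtree. Inserting trees of $\cF_b$
into a given context is an injective operation.

A \emph{weight} is a map $w:A\to\R$, extended to trees by summing over vertices.
It is \emph{proper} if $\{\tau\in\cF_o:w(\tau)<x\}$ is finite for every $x$. By
insertion into contexts, the same then holds in each $\cF_a$. In particular, a
proper weight is positive on $\cF_b$ if $b$ is repeatable.

\subsection{Local Subcriticality}

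The homogeneity of a locally subcritical system is a proper weight;
see~\cite[Lemma~8.10]{Hairer} and~\cite[Section~5.2]{BHZ}. We fix a rule and
weights $h,w$, and make the following standing assumption:
\begin{equation}\label{eq:standing}
|\cdot|_\eps:=h+\eps w\ \text{ is proper for }0<\eps\le\eps_0\;,
\qquad h(\tau)<0\ \text{ for some }\tau\in\cF_o\;.
\end{equation}
The second condition holds as soon as one noise has negative homogeneity at
$\eps=0$. We wish to estimate
\[
c_F(\eps)=\bigl|\{\tau\in\cF_o:|\tau|_\eps<0\}\bigr|\;.
\]
The first lemma is a pumping argument of the kind used in Parikh's theorem.

\begin{lem}\label{lem:pump}
Every proper weight $w'$ satisfies $w'(\tau)\ge c\,\#\tau-K$ on
$\bigcup_a\cF_a$. On this set, $h$ takes only finitely many values below any
given bound.
\end{lem}

\begin{proof}
Call a tree reduced if no vertex has more than $M$ children with the same label,
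and no vertex shares its label with a descendant. There are finitely many
reduced trees. In any other tree, choose a vertex $v$ whose subtree is not
reduced, while those of its children are. If $v$ has more than $M$ children with
the same label, delete the subtree of one of them. Otherwise the subtree of $v$
has bounded size and contains another vertex $v'$ with the label of $v$. In that
case, replace the subtree of $v$ by that of $v'$.

Both operations respect the rule and remove a piece of bounded size. The piece
can be put back any number of times, so it is positive for every proper weight,
and hence non-negative for $h$. By iteration, every tree splits into a reduced
tree and pieces from a finite list. Both claims follow.
\end{proof}

Set $m_a=\min_{\cF_a}h$. The \emph{cost} of $\nu\in\cN_a$ is
$h(a)+\sum_b\nu_bm_b-m_a\ge0$, and $\nu$ is \emph{critical} if its cost is zero.
The \emph{excess} of $\tau\in\cF_a$ is $h(\tau)-m_a$. It equals the cost at the
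root plus the excesses of the subtrees of the children. A \emph{level} is a
value $\ell\le0$ of $h$ on $\cF_o$. There are finitely many levels, and we put
\[
n_\ell(x)=\bigl|\{\tau\in\cF_o:h(\tau)=\ell,\ w(\tau)<x\}\bigr|\;.
\]

\begin{prop}\label{prop:levels}
For small $\eps$,
\begin{equation}\label{eq:levels}
c_F(\eps)=\sum_\ell n_\ell(|\ell|/\eps)\;.
\end{equation}
If each label is supplemented by the excess of the corresponding subtree, the
trees of a given level become the trees of a rule, for which $w$ is proper. This
rule has no repeatable label if $m_b>0$ for all repeatable $b\in A$.
\end{prop}

\begin{proof}
We have
\begin{equation}\label{eq:convex}
|\tau|_\eps=(1-\eps/\eps_0)h(\tau)+(\eps/\eps_0)|\tau|_{\eps_0}\;.
\end{equation}
By Lemma~\ref{lem:pump}, the positive values of $h$ are bounded away from zero
and $|\cdot|_{\eps_0}$ is bounded below. Thus trees with $h>0$ do not contribute
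for small $\eps$, which gives~\eqref{eq:levels}. On level $\ell$ we have
$w=(|\cdot|_{\eps_0}-\ell)/\eps_0$, so $w$ is proper there.

In a tree of level $\ell$ all excesses lie in $[0,\ell-m_o]$, so finitely many
new labels $(a,e)$ suffice. A vector $\hat\nu$ is allowed at $(a,e)$ if and only
if its projection to $\N_0^A$ lies in $\cN_a$ and
\begin{equation}\label{eq:constraint}
h(a)+\sum_{(b,e')}\hat\nu_{(b,e')}(m_b+e')=m_a+e\;.
\end{equation}
Repeatable labels have $m_b\ge0$. Hence, on allowed vectors, the coordinates with
a negative coefficient in~\eqref{eq:constraint} are bounded, and therefore so
are those with a positive coefficient. Any integer $M'\ge M$ strictly larger than
these bounds is a threshold. Under the last hypothesis, the coordinates with zero
coefficient belong to non-repeatable labels, so they are bounded too.
\end{proof}

\section{The Fractional Allen--Cahn Equation}\label{sec:AC}

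For~\eqref{eq:AC}, the homogeneities of $\cI$, $X_0$ and $X_1,\dots,X_d$ are
$\rho$, $\rho$ and $1$. That of $\Xi$ is $\alpha_0=-\frac{\rho+d}2-\kappa$, with
$\kappa\ge0$ small. Put
\[
\vartheta=\frac{d-\rho}2+\kappa\;,\qquad
\delta=\frac{N+1}2(\rho-\rhoc)-(N-1)\kappa\;,\qquad
x=\frac{-\alpha_0}{\delta}\;,
\]
and assume $\delta>0$. Note that $-\alpha_0=N\vartheta+\delta$.

Let $t_n$ be the number of unordered rooted trees with $n$ inner vertices, each
having exactly $N$ children, with $t_0=1$. Deleting the leaves identifies them
with trees on $n$ vertices having at most $N$ children each. It is classical,
see~\cite{Otter} and~\cite[Sections~VII.4--5]{FS}, that
\begin{equation}\label{eq:Otter}
t_n=c_N\alpha_N^{-n}n^{-3/2}\bigl(1+\cO(1/n)\bigr)\;,\qquad c_N>0\;.
\end{equation}

\begin{thm}\label{thm:AC}
As $\rho\searrow\rhoc$, uniformly in $\kappa$ such that $\delta>0$,
\begin{equation}\label{eq:ACexact}
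c_F=\sum_{0\le n<x}t_n+\cO\bigl(x^{N-1}\alpha_N^{-(1-1/N)x}\bigr)\;.
\end{equation}
Let $B=\frac{2Nd}{(N+1)^2}$ and $x_0=\frac B{\rho-\rhoc}+\frac1{N+1}$. If
$\kappa>0$ is small enough, depending on $\rho$, then
\begin{equation}\label{eq:ACsharp}
c_F=\frac{c_N\,\alpha_N^{\{x_0\}-1/(N+1)}}{1-\alpha_N}
\Bigl(\frac{\rho-\rhoc}B\Bigr)^{3/2}
\exp\Bigl\{\frac{B\log(\alpha_N^{-1})}{\rho-\rhoc}\Bigr\}
\bigl(1+\cO(\rho-\rhoc)\bigr)\;.
\end{equation}
\end{thm}

\begin{proof}
Every symbol is built from $\Xi$ by forming products
$X^k\cI(\tau_1)\cdots\cI(\tau_r)$, where $r\le N$, and $k=0$ if $r=N$. Let $n$
be the number of products in $\tau$, let $m$ be the sum of $N-r$ over them, and
let $p$ be the total homogeneity of the monomials. By induction, $\tau$ has
homogeneity $\alpha_0+n\delta+m\vartheta+p$. Since $\vartheta/\delta=(x-1)/N$,
this is negative if and only if
\[
n+m\,\frac{x-1}N+\frac p\delta<x\;.
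\]
The symbols with $m=0$ have $p=0$, and they give the sum in~\eqref{eq:ACexact}.
If $m\ge1$, then $n\ge1$, so $m\le N-1$, $n<(1-1/N)x+1$, and $p$ is bounded.
Erase the monomials and supply the missing factors as $\cI(\Xi)$. This gives a
symbol with $m=0$ and the same $n$, and each such symbol has $\cO(n^{N-1})$
preimages. Now~\eqref{eq:Otter} yields~\eqref{eq:ACexact}.

As $\kappa\searrow0$, $x$ decreases strictly to $x_0$, so the sum eventually ends
at $\lfloor x_0\rfloor$. By~\eqref{eq:Otter} it equals
$c_N(1-\alpha_N)^{-1}x_0^{-3/2}\alpha_N^{-\lfloor x_0\rfloor}(1+\cO(1/x_0))$,
which is~\eqref{eq:ACsharp}.
\end{proof}

\begin{rmk}
The prefactor in~\eqref{eq:ACsharp} does not converge: the ratio of its upper
and lower limits is $1/\alpha_N$. The exponential rate is $\beta_Nd/N$. The
discrepancy with~\eqref{eq:BK} arises because~\cite{BK} applies~\eqref{eq:Otter}
with the total number $Nn+1$ of vertices in place of $n$. For instance, if
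$N=d=2$ and $\rho=0.9$, the negative-homogeneous binary trees other than $\Xi$
have $1\le n\le4$, and there are $1+1+2+3=7$ of them. The sum of
Wedderburn--Etherington numbers in the proof of~\cite[Theorem~4.18]{BK} gives
$1+3+11+46$.
\end{rmk}

\section{Generating Series}\label{sec:series}

Fix $\sigma\ge0$. By a \emph{series} we mean a non-empty countable sum
$Y(s)=\sum_ia_i\e^{-sx_i}$, with $a_i>0$ and exponents $x_i\ge0$, which
converges for $s>\sigma$. It is \emph{bounded} if $Y(\sigma)<\infty$. We set
\[
\mu_Y=\sum_ia_i\e^{-\sigma x_i}\delta_{x_i}\;,\qquad
\Lambda_Y(x)=\e^{-\sigma x}\sum_{x_i<x}a_i
=\int_{y<x}\e^{-\sigma(x-y)}\mu_Y(\dd y)\;.
\]
For products,
\begin{equation}\label{eq:conv}
\Lambda_{Y_1Y_2}(x)=\int\Lambda_{Y_1}(x-y)\,\mu_{Y_2}(\dd y)\;.
\end{equation}
Asymptotics in $t$ refer to $t\searrow0$, and those in $x$ to $x\to\infty$.

\subsection{Tame Series}

Assume first that $\sigma>0$. A series is of \emph{Puiseux type} if, near each
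$s_0$ with $\operatorname{Re}s_0=\sigma$, it equals $f((s-s_0)^{2^{-k}})$ for
some $k\in\N_0$ and some $f$ meromorphic near $0$. If such a series is unbounded,
then $Y(\sigma+t)\sim Ct^{-\omega}$ for some $\omega\in\D$, its \emph{order}.
Since $|Y(\sigma+\ii\theta+t)|\le Y(\sigma+t)$, the limits
\[
C_\theta=\lim_{t\searrow0}t^\omega\,Y(\sigma+\ii\theta+t)\;,\qquad\theta\in\R\;,
\]
exist. They vanish outside a closed discrete set. Call a series
\emph{$\theta$-arithmetic} if $\e^{\ii\theta x_i}$ does not depend on $i$. An
unbounded series of Puiseux type is \emph{pure} if it is $\theta$-arithmetic
whenever $C_\theta\ne0$. Products of pure series are pure.

The differences $x_i-x_j$ of a pure series generate either a dense subgroup of
$\R$ or a lattice $\lambda\Z$, $\lambda>0$. In these two cases we set,
respectively,
\begin{equation}\label{eq:Theta}
\Theta(x)=\frac1\sigma\;,\qquad
\Theta(x)=\lambda\sum_{y\in x_1+\lambda\Z,\ y<x}\e^{-\sigma(x-y)}\;.
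\end{equation}
The next lemma is a variant of the Ikehara--Delange theorem~\cite{Delange}.

\begin{lem}\label{lem:Fourier}
Let $Y$ be of Puiseux type, with $Y(\sigma+t)=(C+o(1))t^{-\omega}$ for some
$\omega>0$ and $C\ge0$. Then $\mu_Y([x,x+1])=\cO(x^{\omega-1})$. If $Y$ is pure
of order $\omega$, then
\[
\Lambda_Y(x)=\frac C{\Gamma(\omega)}\bigl(\Theta(x)+o(1)\bigr)x^{\omega-1}\;.
\]
\end{lem}

\begin{proof}
Define $C_\theta$ as above. Let $\phi$ be a Schwartz function whose Fourier
transform $\hat\phi(\theta)=\int\phi(u)\e^{-\ii\theta u}\dd u$ has compact
support. We claim that
\begin{equation}\label{eq:smooth}
\int\phi(x-y)\,\mu_Y(\dd y)=\frac{x^{\omega-1}}{\Gamma(\omega)}
\Bigl(\sum_\theta C_\theta\hat\phi(\theta)\e^{\ii\theta x}+o(1)\Bigr)\;.
\end{equation}
Since $\mu_Y([0,x])\le\e\,Y(\sigma+1/x)$ grows at most polynomially, the
left-hand side equals
\[
\lim_{t\searrow0}\frac1{2\pi}\int\hat\phi(\theta)\e^{\ii\theta x}
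Y(\sigma+t+\ii\theta)\,\dd\theta\;.
\]
By a partition of unity, we may assume that $\hat\phi$ is supported near a point
$\theta_0$. There, $Y(\sigma+\ii\theta_0+z)$ is a finite combination of powers
$z^{-\omega'}$ with $0<\omega'\le\omega$, plus a holomorphic function of
$z^{2^{-k}}$. The latter is absolutely continuous on the imaginary axis, so it
contributes $\cO(1/x)$ after an integration by parts. The power $z^{-\omega'}$ is
the Laplace transform of $y^{\omega'-1}/\Gamma(\omega')$, and it contributes
\[
\int_0^\infty\phi(x-y)\e^{\ii\theta_0y}\frac{y^{\omega'-1}}{\Gamma(\omega')}\dd y
=\frac{x^{\omega'-1}}{\Gamma(\omega')}
\bigl(\hat\phi(\theta_0)\e^{\ii\theta_0x}+o(1)\bigr)\;.
\]
This proves~\eqref{eq:smooth}. Taking $\phi\ge0$ with $\phi\ge1$ on $[-1,1]$
gives the first assertion.

Now let $Y$ be pure, and let $\mu_x$ be the image of $x^{1-\omega}\mu_Y$ under
$y\mapsto x-y$. The first assertion gives
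$\mu_x([u,u+1])\le K(1+|u|)^{|\omega-1|}$ for $x\ge1$. In the dense case,
$C_\theta=0$ for $\theta\ne0$. Our test functions are dense in Schwartz space, so
$\mu_x$ converges vaguely to $C/\Gamma(\omega)$ times Lebesgue measure. The
uniform bound allows us to integrate $\e^{-\sigma u}1_{\{u>0\}}$.

In the lattice case, $C_\theta=C\e^{-\ii\theta x_1}$ on $(2\pi/\lambda)\Z$ and
$C_\theta=0$ elsewhere. Choose $\phi$ with $\phi(0)=1$, and multiply it by
$\sin(\pi u/\lambda)/(\pi u/\lambda)$ so that it vanishes on
$\lambda\Z\setminus\{0\}$. Then~\eqref{eq:smooth} and Poisson summation give
$\mu_Y(\{x\})\sim C\lambda x^{\omega-1}/\Gamma(\omega)$ along $x_1+\lambda\Z$.
Summing concludes the proof.
\end{proof}

If $F$ is bounded and of Puiseux type, the lemma applies to $-F'$ with some
$\omega<1$. Hence
\begin{equation}\label{eq:tail}
\mu_F([x,x+1])=\cO(x^{-1-c})\;.
\end{equation}
Let $\cC$ be the set of finite, possibly empty, sums of products $FP$, where $F$
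is bounded and of Puiseux type, and $P$ is pure or equal to $1$. It is closed
under sums and products.

A bounded series has \emph{depth} $0$ if it is holomorphic at $\sigma$. It has
depth $k\in\N$ if $Y(\sigma)-Y(\sigma+t)\sim Ct^{2^{-k}}$. We call $Y$
\emph{tame} if $Y\in\cC$ and $-Y'\in\cC$, and if $Y$ has a depth in case it is
bounded. Taylor's formula gives the following rule.
\begin{itemize}
\item[$(*)$] Let $Y_1,\dots,Y_p$ be bounded and tame, and let
$Y(s)=H(s,Y_1(s),\dots,Y_p(s))$ near $\sigma$. Suppose that $H$ is holomorphic at
$(\sigma,Y_1(\sigma),\dots,Y_p(\sigma))$, with $\partial_{y_j}H>0$ there for all
$j$. Then the depth of $Y$ is the largest depth of the $Y_j$, or $0$ if $p=0$.
\end{itemize}
In particular, sums and products of tame series are tame.

\begin{prop}\label{prop:tame}
Let $Y$ be tame and not holomorphic at $\sigma$. Let $\omega$ be its order if it
is unbounded, and let $\omega=-2^{-k}$ if it is bounded of depth $k$. Then
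$\Lambda_Y$ is of type \textup{(I)}, with $\gamma=1-\omega$.
\end{prop}

\begin{proof}
Consider a product $FP$ with $P$ pure of order $\omega'$, and write
$\Lambda_{FP}(x)=\int\Lambda_P(x-y)\mu_F(\dd y)$. By~\eqref{eq:tail} and
Lemma~\ref{lem:Fourier}, the range $y>x/2$ contributes $\cO(x^{\omega'-1-c})$.
Dominated convergence on $y\le x/2$ gives
\[
\Lambda_{FP}(x)=C\Bigl(\int\Theta(x-y)\,\mu_F(\dd y)+o(1)\Bigr)x^{\omega'-1}\;.
\]
The integral is periodic and lies between positive constants. Terms with $P=1$
contribute $\cO(x^{-1-c})$. Differentiating the Puiseux expansion shows that
$-Y'\in\cC$ has order $\omega+1>0$. Hence
$\Lambda_{-Y'}(x)=(\Psi(x)+o(1))x^\omega$ for a profile $\Psi$. Finally,
Lemma~\ref{lem:Fourier} applied to $-Y'$ gives
$\mu_Y([x,x+1])=\cO(x^{\omega-1})$, so that
\begin{equation}\label{eq:deriv}
x\Lambda_Y(x)-\Lambda_{-Y'}(x)
=\int_{y<x}(x-y)\e^{-\sigma(x-y)}\mu_Y(\dd y)=\cO(x^{\omega-1})\;.
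\end{equation}
The result follows.
\end{proof}

\begin{lem}\label{lem:resolvent}
Let $J$ be an irreducible matrix whose non-zero entries are bounded series of
Puiseux type. Assume $r(J(s))<1$ for $s>\sigma$, and let $R=(\Id-J)^{-1}$.
\begin{enumerate}
\item If $\Id-J(\sigma+\ii\theta)$ is singular, all entries of $J$ and $R$ are
$\theta$-arithmetic.
\item The entries of $R$ belong to $\cC$. They are tame if those of $J$ are.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|J(\sigma+\ii\theta)|\le J(\sigma)$ entrywise, and $r(J(\sigma))\le1$.
If $1$ is an eigenvalue of $J(\sigma+\ii\theta)$, Wielandt's equality case of the
Perron--Frobenius theorem gives $J(\sigma+\ii\theta)=DJ(\sigma)D^{-1}$, with $D$
diagonal and unitary. Thus $\e^{-\ii\theta x_i}=D_a/D_b$ for each exponent of
$J_{ab}$, and hence for each exponent of $R_{ab}=\sum_n(J^n)_{ab}$.

By Cramer's rule, the entries of $R$ are of Puiseux type. If $r(J(\sigma))<1$,
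they are bounded. Otherwise irreducibility makes them all unbounded, and they
are pure by the first part. If the entries of $J$ are tame, then $-R'=R(-J')R$
has entries in $\cC$. In the bounded case $(*)$ applies, because
$\partial R_{ab}/\partial J_{a'b'}=R_{aa'}R_{b'b}>0$.
\end{proof}

When $\sigma=0$, we call $Y$ \emph{tame} if $Y(t)\sim Ct^{-\omega}$ for some
$\omega\in\N_0$, again called its order. Karamata's Tauberian
theorem~\cite[Theorem~1.7.1]{BGT} then gives
$\Lambda_Y(x)\sim Cx^\omega/\omega!$, which is of type~(I). This class is also
closed under sums and products.

\subsection{Wild Series}

Let $\sigma\ge0$. A series is \emph{wild} if $\Lambda_Y$ is of type (II) or
(III), and \emph{admissible} if it is tame or wild. Wild series are unbounded,
since $\Lambda_Y\le Y(\sigma)$.

Suppose $Y$ enumerates a set of objects whose weights are bounded away from
zero. The multisets of $n$ such objects are enumerated by
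$Z_n[Y](s)=Z_n(Y(s),Y(2s),\dots)$, where P\'olya's polynomials $Z_n$ are given by
\[
\sum_{n\ge0}Z_n(y_1,y_2,\dots)u^n=\exp\Bigl(\sum_{i\ge1}\frac{y_iu^i}i\Bigr)\;.
\]
They have non-negative coefficients, and $\partial_{y_1}Z_n=Z_{n-1}$. For $p>0$
we also set
\[
E_{n,p}[Y](s)=\sum_{i\ge0}\e^{-sip}Z_{n+i}[Y](s)\;.
\]

\begin{prop}\label{prop:closure}
Admissibility is preserved by sums, products, $Z_n$ and $E_{n,p}$. The first
three operations preserve tameness. The operation $E_{n,p}$ maps
\begin{itemize}
\item bounded tame series to tame ones, which are bounded and of the same depth
if $\sigma>0$;
\item unbounded tame series of order $\omega$ to type \textup{(II)} with that
$\omega$;
\item type \textup{(II)} to type \textup{(III)} with $j=1$, and type
\textup{(III)} with index $j$ to type \textup{(III)} with index $j+1$, without
changing $\omega$.
\end{itemize}
\end{prop}

\begin{proof}
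\emph{Sums, products and $Z_n$.} If $Y$ is tame, so are the series $Y(is)$,
$i\ge2$, and hence so is $Z_n[Y]$. If $Y$ is wild, write $\log\Lambda_Y\sim g$,
where $g$ is the function in (II) or (III), modified on a bounded interval so as
to be non-negative and non-decreasing on $[0,\infty)$. Two such functions are
eventually proportional, or one is negligible compared with the other. For tame
series, $\Lambda_Y$ grows at most polynomially. This settles sums. For products,
we use that for $0\le y\le x$,
\[
\Lambda_{Y_1}(y)\Lambda_{Y_2}(x-y)\le\Lambda_{Y_1Y_2}(x)\le
\e^\sigma\sum_{0\le n\le x}\Lambda_{Y_1}(n+1)\Lambda_{Y_2}(x-n)\;.
\]
If $Y_1$ is wild, and $Y_2$ is tame or $g_2=o(g_1)$, this gives
$\log\Lambda_{Y_1Y_2}\sim g_1$. If $g_2\sim Kg_1$, it gives
\[
\log\Lambda_{Y_1Y_2}(x)\sim g_1(x)\max_{0\le u\le1}\bigl(u^\chi+K(1-u)^\chi\bigr)\;,
\]
where $\chi\in(0,1]$ is the index of regular variation of $g_1$. Finally,
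$\Lambda_{Y^n}/n!\le\Lambda_{Z_n[Y]}\le\Lambda_{Y^n}$.

\emph{$E_{n,p}$ for bounded $Y$.} If $\sigma>0$, then $E_{n,p}[Y]=H(s,Y(s))$,
where
\[
H(s,y)=\sum_{i\ge0}\e^{-sip}Z_{n+i}(y,Y(2s),\dots)
\]
is holomorphic for $\operatorname{Re}s>\sigma/2$ and all $y$. Along $y=Y(s)$, the
functions $H$, $-\partial_sH$ and $\partial_yH$ are bounded series of Puiseux
type. The claim follows from the chain rule and $(*)$.

In the remaining cases, put $V=\e^{-sp}Y$ and
\[
W(s)=\sum_{i\ge0}Z_i[V](s)=\exp\Bigl(\sum_{i\ge1}\frac{V(is)}i\Bigr)\;,
\]
so that $\e^{-snp}E_{n,p}[Y]=\sum_{i\ge n}Z_i[V]$. If $\sigma=0$ and $Y$ is
bounded, it enumerates a finite number $q\ge1$ of objects. Then
$E_{n,p}[Y](t)\sim W(t)\sim Ct^{-q}$.

For unbounded $Y$, it suffices to find the type of $\Lambda_W$. Indeed, adding
$n$ copies of a fixed object embeds all multisets into those with at least $n$
elements, and shifts weights by a constant.

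\emph{$E_{n,p}$ for unbounded tame $Y$.} We have
$\log W(\sigma+t)\sim Ct^{-\omega}$. For $\sigma>0$ this holds because the sum
over $i\ge2$ is bounded. For $\sigma=0$ it follows by dominated convergence from
$V(it)\le K(it)^{-\omega}$. Kohlbecker's Tauberian
theorem~\cite[Theorem~4.12.1]{BGT} states that this behaviour of the Laplace
transform of a positive measure implies
\[
\log\mu_W([0,x))\sim(1+1/\omega)(C\omega)^{1/(1+\omega)}x^{\omega/(1+\omega)}\;.
\]
Clearly $\Lambda_W(x)\le\mu_W([0,x))$. Conversely, a multiset of weight less than
$x$ arises in at most $x/p$ ways by adding one object to a multiset. Since
$\Lambda_V(y)\ge c/y$ for $y\ge K$, \eqref{eq:conv} gives
\[
\frac xp\,\Lambda_W(x)\ge\Lambda_{VW}(x)\ge\frac cx\,\mu_W([0,x-K))\;.
\]
Hence $\Lambda_W$ is of type (II).

\emph{$E_{n,p}$ for wild $Y$.} Let $\log\Lambda_V\sim g$ and
$\psi(L)=\sup_{y\ge1}(g(y)-L)/y$. In type (II), for large $L$, the supremum is
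attained where $g(y)=(1+\omega)L$, and $\psi(L)=C'L^{-1/\omega}$. In type (III),
$\psi(L)\sim C(\log_jL)^{-1/\omega}$. Here the upper bound holds because only
$y>L$ matters, and the lower bound follows by taking $y=L(\log L)^{2/\omega}$.
In both cases the chosen point $y(L)$ tends to infinity at most polynomially,
and $g(y(L))=\cO(g(y(L))-L)$. We claim that
\begin{equation}\label{eq:wild}
\log\Lambda_W(x)\sim x\,\psi(\log x)\;,
\end{equation}
which gives the stated types.

For the lower bound, take $y=y(\log x)$ and $q=\lfloor x/y\rfloor$. There are at
least $(\e^{\sigma y}\Lambda_V(y)/x)^q$ multisets of $q$ objects of weight less
than $y$. Thus
\[
\log\Lambda_W(x)\ge q\bigl(\log\Lambda_V(y)-\log x\bigr)-\sigma y
=(1+o(1))\,x\,\psi(\log x)\;.
\]
For the upper bound, fix $\eta\in(0,1)$, and put $L=(1-\eta)\log x$ and
$t=(1+2\eta)\psi(L)$. From $\Lambda_V(y)\le K\e^{(1+\eta)g(y)}$ and
$g(y)\le L+\psi(L)y$ we get
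\[
V(\sigma+t)\le\e^\sigma\sum_{n\ge0}\e^{-tn}\Lambda_V(n+1)\le Kx^{1-\eta^2}/t\;.
\]
Since $V(is)\le\e^{-(i-1)sp}V(s)$, it follows that
\[
\log\Lambda_W(x)\le tx+\log W(\sigma+t)\le tx+Kx^{1-\eta^2}t^{-2}=(1+o(1))\,tx\;.
\]
Letting $x\to\infty$ and then $\eta\to0$ proves~\eqref{eq:wild}.
\end{proof}

\subsection{Counting Weighted Trees}

In this subsection, $w$ is a proper weight for an arbitrary rule, and
\begin{equation}\label{eq:sigma}
\sigma=\inf\Bigl\{s>0:\sum_{\tau\in\cF_o}\e^{-sw(\tau)}<\infty\Bigr\}\;.
\end{equation}
This is finite by Lemma~\ref{lem:pump}, as the number of trees grows at most
exponentially with their size. For small $c>0$, the same lemma lets us define
$p_a=\min_{\tau\in\cF_a}(w(\tau)-c\,\#\tau)$. Then
\[
q_a(\nu):=w(a)+\sum_b\nu_bp_b-p_a\ge c\qquad\text{for }\nu\in\cN_a\;,
\]
and $p_b>0$ for repeatable $b$, because $w-c$ is still proper. The series
$Y_a(s)=\sum_{\tau\in\cF_a}\e^{-s(w(\tau)-p_a)}$ converge for $s>\sigma$, have
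exponents at least $c$, and satisfy
\begin{equation}\label{eq:system}
Y_a=\sum_{\nu\in\cN_a}\e^{-sq_a(\nu)}\prod_bZ_{\nu_b}[Y_b]\;.
\end{equation}
For a block $S$ and $a,b\in S$, define the irreducible matrix $J=J_S$ by
\begin{equation}\label{eq:J}
J_{ab}=\sum_{\nu\in\cN_a,\ \nu_b\ge1}\e^{-sq_a(\nu)}
Z_{\nu_b-1}[Y_b]\prod_{b'\ne b}Z_{\nu_{b'}}[Y_{b'}]\;.
\end{equation}
Grouping terms by the value of $\nu\wedge M$ turns~\eqref{eq:system}
and~\eqref{eq:J} into finite sums of products of exponentials, series $Z_n[Y_b]$,
and series $E_{n,p_b}[Y_b]$ with $b$ repeatable.

\begin{thm}\label{thm:trees}
All $Y_a$ are admissible, and they are tame if no label is repeatable.
Consequently, $\e^{-\sigma x}|\{\tau\in\cF_o:w(\tau)<x\}|$ is of type
\textup{(I)}, \textup{(II)} or \textup{(III)}. If $\sigma>0$, then
$r(J_S(\sigma))=1$ for some block $S$. If there is a nonlinear block, then
$\sigma>0$.
\end{thm}

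\begin{proof}
We argue by induction over strongly connected components, treating each after
all the others that can be reached from it. For a label in no block,
Proposition~\ref{prop:closure} applies directly to~\eqref{eq:system}.

Let $S$ be a block. The entry $(J^n)_{ab}$ enumerates the contexts with root $a$
and a hole labelled $b$ at distance $n$, with weights shifted by $p_b-p_a$. If
we fill holes with a fixed tree, each tree $\tau$ arises from at most $\#\tau$
contexts. By Lemma~\ref{lem:pump}, $\sum_n(J^n)_{aa}(s)$ is therefore finite for
$s>\sigma$, so $r(J(s))<1$. The entries increase as $s\searrow\sigma$. Each
non-zero entry lies on a cycle, along which the product of entries is less
than $1$. Hence all entries of $J$ are bounded, and $r(J(\sigma))\le1$.

\emph{Linear blocks.} Here $Y_S=JY_S+U$, where $J$ and $U$ involve only labels
already treated. Their non-zero entries are admissible, and those of $J$, being
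bounded, are tame. If $\sigma>0$, the entries of $R=(\Id-J)^{-1}$ are tame by
Lemma~\ref{lem:resolvent}. If $\sigma=0$, then $J(0)$ is an irreducible
non-negative integer matrix of spectral radius at most $1$, hence a cyclic
permutation matrix. The entries of $R$ then have the form
$\e^{-qs}/(1-\e^{-\lambda s})$ and are again tame. We conclude from $Y_S=RU$.

\emph{Nonlinear blocks.} In some entry of $J$, the hole can have a sibling with
label in $S$. For each label $b$ reachable from $S$, this entry contains a
shifted copy of $Y_b$ as a subseries. Hence all these $Y_b$ are bounded. As
$\cF_a$ is infinite for $a\in S$, this forces $\sigma>0$.

Let $B$ be the set of labels outside $S$ that receive an arrow from $S$. The
entries of $Y_B$ are bounded, hence tame. In~\eqref{eq:system}, regard the first
argument of each $Z_n$ as a variable. This gives
\[
Y_S(s)=\Phi(s,Y_S(s),Y_B(s))\;,
\]
where $\Phi(s,y,z)$ is holomorphic for $\operatorname{Re}s>\sigma/2$ and all
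$y,z$. Its non-zero Taylor coefficients in $(y,z)$ are series, and
$\partial_y\Phi=J$ along the solution. Note that $Y_S$ is continuous up to the
line $\operatorname{Re}s=\sigma$.

We first show that $Y_S$ has a Puiseux expansion and a depth at $\sigma$. Let $k$
be the largest depth in $Y_B$, with $k=0$ if $B$ is empty. If $r(J(\sigma))<1$,
the implicit function theorem gives $Y_S=H(s,Y_B)$ with $H$ holomorphic and
$\partial_zH=(\Id-J)^{-1}\partial_z\Phi>0$. By $(*)$, the entries of $Y_S$ have
depth $k$.

Suppose $r(J(\sigma))=1$, and let $l,v>0$ be left and right eigenvectors with
$lv=1$. Put $y^*=Y_S(\sigma)$, and write $u=y^*-Y_S(s)=\eta v+u'$ with $lu'=0$.
Let $Q(u)=\frac12\partial_y^2\Phi[u,u]$, evaluated at $(\sigma,y^*,Y_B(\sigma))$.
Nonlinearity gives $lQ(v)>0$.

Choose a dyadic root $\zeta$ of $s-\sigma$ in which $Y_B$ is holomorphic. Since
$\Id-J(\sigma)$ is invertible on $\ker l$, the projection of the equation onto
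$\ker l$ along $v$ determines $u'$ as a holomorphic function of $(\zeta,\eta)$,
with $u'(0,\eta)=\cO(\eta^2)$. There remains a scalar equation
$\varphi(\zeta,\eta)=0$, with $\varphi(0,\eta)=lQ(v)\eta^2+\cO(\eta^3)$. By
Weierstrass preparation, $\eta$ solves a monic quadratic equation with
coefficients holomorphic in $\zeta$. Thus $Y_S$ is holomorphic in $\zeta^{1/2}$.

To find the depth, take $s=\sigma+t$ and $T=t^{2^{-k}}$. Then
\[
y^*-\Phi(s,y^*,Y_B(s))=T(f+o(1))
\]
for a non-zero vector $f\ge0$. For $k=0$ this uses $q_a(\nu)>0$. Taylor's formula
gives
\[
(\Id-J(\sigma))u=Tf-Q(u)+o(T)+\cO(|u|^3)\;.
\]
Hence $u'=\cO(T+\eta^2)$, and applying $l$ yields
$T\,lf=\eta^2\,lQ(v)+o(T+\eta^2)$. Since $\eta\ge0$, we get $u\sim CT^{1/2}v$. So
the entries of $Y_S$ have depth $k+1$.

Next let $s_0=\sigma+\ii\theta$ with $\theta\ne0$. If $\Id-J(s_0)$ is invertible,
the implicit function theorem gives a Puiseux expansion at $s_0$. Otherwise the
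entries of $J$ are $\theta$-arithmetic by the first part of
Lemma~\ref{lem:resolvent}, whose proof does not use the Puiseux property. Then
each $Y_a$, $a\in S$, is $\theta$-arithmetic, so $Y_a(s+\ii\theta)$ is a constant
multiple of $Y_a(s)$. The expansion at $\sigma$ then provides one at $s_0$.

Thus $Y_S$ is bounded and of Puiseux type. So are $J$, $-\partial_s\Phi$ and
$\partial_z\Phi$ along the solution. By Lemma~\ref{lem:resolvent}, the entries of
\[
-Y_S'=(\Id-J)^{-1}\bigl(-\partial_s\Phi+\partial_z\Phi\,(-Y_B')\bigr)
\]
belong to $\cC$. Hence $Y_S$ is tame, which completes the induction.

\emph{Conclusion.} Wild series first arise only through $E_{n,p}$, which requires
a repeatable label. If $\sigma>0$, then $Y_o$ is singular at $\sigma$, by
Landau's theorem on Dirichlet series with positive coefficients. So
Proposition~\ref{prop:tame} applies when $Y_o$ is tame. Moreover, if
$r(J_S(\sigma))<1$ for all blocks, the induction would show that every $Y_a$ has
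depth $0$, contradicting Landau's theorem.
\end{proof}

\section{Counting Negative-Homogeneous Elements}\label{sec:count}

We return to the setting~\eqref{eq:standing}. Let $\sigma_\ell$ be the
abscissa~\eqref{eq:sigma} for the trees of level $\ell$.

\subsection{General Systems}

\begin{thm}\label{thm:main}
For every rule and all weights satisfying~\eqref{eq:standing},
\[
c_F(\eps)=\e^{\beta/\eps}\Lambda(1/\eps)\;,\qquad
\beta=\max_{\ell<0}|\ell|\,\sigma_\ell\;,
\]
where $\Lambda$ is of type \textup{(I)}, \textup{(II)} or \textup{(III)}. In
particular, $c_F(\eps)\ge c\,\eps^{3/2}\e^{\beta/\eps}$ for small $\eps$. If
$m_b>0$ for every repeatable label $b$, then $\Lambda$ is of type \textup{(I)}.
\end{thm}

The last condition holds for polynomial nonlinearities when all $h(X_i)$ are
positive, since only the $X_i$ are then repeatable.

\begin{proof}
By Proposition~\ref{prop:levels} and Theorem~\ref{thm:trees}, each level
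$\ell<0$ contributes $\e^{|\ell|\sigma_\ell/\eps}\Lambda_\ell(|\ell|/\eps)$, with
$\Lambda_\ell$ of one of the three types. Under the last hypothesis this type
is~(I). Since $\log\Lambda_\ell(x)=o(x)$, the levels with
$|\ell|\sigma_\ell<\beta$ are negligible. Each type is stable under dilations. A
finite sum of functions of type (I) is of type (I), and a finite sum with a term
of another type has the logarithmic asymptotics of its largest term. The level
$0$, if present, contributes a constant. This is harmless, because for $\beta=0$
the terms of type (I) are asymptotic to multiples of $\eps^{-n}$, $n\in\N_0$.
\end{proof}

\begin{rmk}
The affine dependence on $\eps$ can be relaxed. Suppose that the homogeneity of
each label is changed by $\cO(\eps^2)$, for instance by a small $\kappa$.
By~\eqref{eq:convex} and Lemma~\ref{lem:pump}, $|\tau|_\eps\ge c\,\eps\,\#\tau-K$.
So trees that are negative for either homogeneity have $\cO(1/\eps)$ vertices,
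and their homogeneity changes by $\cO(\eps)$. The new count lies between the sums
$\sum_\ell n_\ell(|\ell|/\eps\pm K)$. Thus (II) and (III) are unaffected, and (I)
still gives $c_F\asymp\eps^\gamma\e^{\beta/\eps}$.
\end{rmk}

\subsection{The Universal Exponent}

The \emph{critical graph} is defined like the graph of the rule, but using only
critical offspring vectors. Its blocks, and their linearity, are defined in the
same way.

\begin{thm}\label{thm:32}
Suppose that the critical graph has exactly one block, and that this block is
nonlinear and can be reached from $o$. Then $\sigma:=\sigma_{m_o}>0$, and there
is a profile $\Psi$ such that
\[
c_F(\eps)=\bigl(\Psi(1/\eps)+o(1)\bigr)\,\eps^{3/2}
\exp\Bigl\{\frac{|m_o|\,\sigma}\eps\Bigr\}\;.
\]
All but an exponentially small proportion of the negative-homogeneous trees have
critical offspring at every vertex.
\end{thm}

\begin{proof}
The rule of level $m_o$ consists of the critical vectors. Its only block $S$ is
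nonlinear, so Theorem~\ref{thm:trees} gives $\sigma>0$ and $r(J_S(\sigma))=1$. By
Proposition~\ref{prop:closure}, the labels from which $S$ cannot be reached have
depth $0$. The proof of Theorem~\ref{thm:trees} then shows that those in $S$ have
depth $1$. By $(*)$, so do the remaining ones, including $o$.
Proposition~\ref{prop:tame} gives the claimed asymptotics for level $m_o$.

It remains to show that $\sigma_\ell\le\sigma$ for the other levels, since they
have $|\ell|<|m_o|$. The excess does not increase along arrows, so it is constant
on each block of the rule of level $\ell$. If a child has the excess of its
parent, then the offspring is critical and all other children have excess zero.
Hence the block has the form $S'\times\{e\}$ with $S'\subset S$. Its matrix is a
principal submatrix of $J_S$, up to conjugation by a positive diagonal matrix
coming from the shifts $p_a$. It thus has spectral radius less than $1$ for all
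$s>\sigma$. By Theorem~\ref{thm:trees}, $\sigma_\ell>\sigma$ is impossible.
\end{proof}

Consider now a scalar equation, with any number of noises and derivatives, and
with $h(o)=w(o)=0$. In both constructions of Example~\ref{ex:rules}, the root and
all kernel labels have the same set $\cN^0$ of critical vectors. These are the
monomials to which power counting assigns the lowest homogeneity $m_o$ at
$\eps=0$. The function $Y(s)=\sum_{h(\tau)=m_o}\e^{-sw(\tau)}$, with
$\tau\in\cF_o$, solves $Y=G(s,Y)$, where
\[
G(s,y)=\sum_{\nu\in\cN^0}\e^{-s\sum_b\nu_bw(b)}
\prod_{b\text{ kernel}}Z_{\nu_b}(y,Y(2s),Y(3s),\dots)\;.
\]

\begin{cor}\label{cor:scalar}
Suppose that some $\nu\in\cN^0$ has at least two kernel factors. Then
$\partial_yG=1$ at $(\sigma,Y(\sigma))$, and
\[
c_F(\eps)=\sqrt{\frac{-\partial_sG}{2\pi\,\partial_y^2G}}\;
\bigl(\Theta(x)+o(1)\bigr)\,x^{-3/2}\e^{\sigma x}\;,\qquad x=\frac{|m_o|}\eps\;.
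\]
Here the derivatives are taken at $(\sigma,Y(\sigma))$, and $\Theta$ is given
by~\eqref{eq:Theta} for the exponents of $Y$. In particular, the prefactor
converges if and only if these exponents lie in no arithmetic progression.
\end{cor}

\begin{proof}
The kernel labels occurring in $\cN^0$ form the only block of the critical graph,
so Theorem~\ref{thm:32} applies. Up to a shift of exponents, which does not
affect the formula, $Y$ is the series of any label of this block. It has depth
$1$, so $\partial_yG=1$. Expanding $Y=G(s,Y)$ gives
$Y(\sigma)-Y(\sigma+t)\sim b\sqrt t$ with $b^2=-2\partial_sG/\partial_y^2G$.

The proof of Theorem~\ref{thm:trees} shows that $Y$ is holomorphic at
$\sigma+\ii\theta$ unless it is $\theta$-arithmetic, since the labels below the
block are leaves. Hence $-Y'$ is pure of order $1/2$, with constant $b/2$. Now
apply Lemma~\ref{lem:Fourier} and~\eqref{eq:deriv}.
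\end{proof}

\subsection{Explicit Examples}

All examples below have $d=1$, space-time white noise and $\kappa=0$. We use the
smallest rule that contains the monomials of the equation, is stable under
removing factors, and allows arbitrary polynomial decorations. The letter $g$
denotes a smooth function that is not a polynomial, so that $g(u)$ allows any
number of factors $u$.

\begin{ex}
For the fractional KPZ equation $\partial_tu=\Delta^{\rho/2}u+(\partial_xu)^2+\xi$
with $\rho=\frac53+\eps$, we have $m_o=-\frac43$. The trees of this level are
binary, and each branching adds $\frac32$ to $w$. Corollary~\ref{cor:scalar}
applies with $\beta=\frac89\log(\alpha_2^{-1})$.

For $\partial_tu=\Delta^{\rho/2}u+g(u)\xi$ with $\rho=1+\eps$, we have $m_o=-1$.
This level consists of all rooted trees with one noise at each vertex, and each
such vertex adds $\frac12$ to $w$. Thus $\beta=2\log(\alpha_\infty^{-1})$, where
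$\alpha_\infty\approx0.3383219$ is Otter's constant for unrestricted degrees.
\end{ex}

The last result shows that the list in Theorem~\ref{thm:main} cannot be
shortened. It adapts the cascades of quadratic equations in~\cite{BD}.

\begin{prop}\label{prop:sharp}
Every exponent $\gamma$ in \textup{(I)}, every $\omega$ in \textup{(II)} and every
pair $(\omega,j)$ in \textup{(III)} occurs, with $\beta=\log8$, for a finite
system
\begin{equation}\label{eq:multi}
\partial_tu_i=\Delta^{\rho/2}u_i+\sum_nF_{in}(u)\,\xi_{in}\;,\qquad\rho=1+2\eps\;,
\end{equation}
driven by independent space-time white noises.
\end{prop}

\begin{proof}
Kernels have homogeneity $1+2\eps$ and noises have homogeneity $-1-\eps$.
Consider a tree with $n$ root or kernel vertices, each of which carries at most
one noise. Its homogeneity is at least $n\eps-\rho$ plus that of its monomials,
so~\eqref{eq:standing} holds. The only negative level is $-1$. It consists of the
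trees without monomials in which all $n$ vertices carry a noise, and there
$w=n-2$. Count these trees by $z^n$, with $z=\e^{-s}$, and let $y[u_i]$ enumerate
those whose root uses a noise of the equation for $u_i$. The series of the level
is $z^{-2}\sum_iy[u_i]$. A term $u_{i_1}\cdots u_{i_r}\xi$ with distinct indices
contributes $z\prod_a(1+y[u_{i_a}])$. A term $g(u_i)\xi$ contributes $z$ times
the multiset series of $y[u_i]$.

Below, $\xi^{(r)}$ stands for a sum of $r$ noises that are used nowhere else.
Take unknowns $u_i,\bar u_i$ for $1\le i\le k$. Give $u_1$ and $\bar u_1$ the
nonlinearity $u_1\bar u_1\xi^{(2)}$. For $i\ge2$, give $u_i$ and $\bar u_i$ the
nonlinearity $u_{i-1}u_i\bar u_i\xi^{(1)}$. With $y_0=1$ and
$y_i=y[u_i]=y[\bar u_i]$, we obtain $y_i=z(1+y_{i-1})(1+y_i)^2$, that is,
\[
\Bigl(\frac{1-y_i}{1+y_i}\Bigr)^2=(1-8z)+4z(1-y_{i-1})\;.
\]
By induction, $y_i$ has radius of convergence $\frac18$, and
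$1-y_i\asymp(1-8z)^{2^{-i}}$ as $z\nearrow\frac18$. The series of the level thus
has depth $k$, and $\gamma=1+2^{-k}$.

Next add unknowns $v_1,\dots,v_m$ with nonlinearities $u_kv_i\xi^{(4)}$, and an
unknown $\phi_0$ with nonlinearity $v_1\cdots v_m\xi^{(1)}$. Then
\[
1+y[v_i]=\frac1{1-4z(1+y_k)}\asymp(1-8z)^{-2^{-k}}\;.
\]
So $y[\phi_0]$, and with it the series of the level, has order $\omega=m2^{-k}$.
This is an arbitrary element of $\D$, and $\gamma=1-\omega$.

Finally add unknowns $\phi_1,\dots,\phi_{j+1}$, where $\phi_i$ has nonlinearity
$g(\phi_{i-1})\xi^{(1)}$. By the analysis of the multiset series $W$ in
Proposition~\ref{prop:closure}, we obtain type (II) for $j=0$ and type (III) with
index $j$ for $j\ge1$, with the same $\omega$.
\end{proof}

\begin{rmk}
Exponential growth itself can fail. For the single equation~\eqref{eq:multi} with
nonlinearity $u\xi$, we have $y=z(1+y)$, so $c_F\sim1/\eps$. Adding a second
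unknown with nonlinearity $g(u)\xi'$ produces the generating series of integer
partitions, and then $\log c_F\sim\pi\sqrt{2/(3\eps)}$.
\end{rmk}

\end{document}
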